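# Wheel-like bricks and the number of removable edges in a brick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Xue proved that every planar wheel-like brick is an odd wheel. We drop planarity and characterize all wheel-like bricks. A graph $G$ is a wheel-like brick with hub $h$ if and only if $G-h$ is 2-connected and minimally factor-critical, and all its vertices of degree two are adjacent to $h$. We also prove the conjecture of Lucchesi and Murty that the number of removable edges of a brick is at least linear in its order.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. We write $n$ and $m$ for the numbers of vertices and edges.

A connected graph with $n\ge2$ is *matching covered* if every edge lies in a perfect matching. An edge $e$ of such a graph $G$ is *removable* if $G-e$ is matching covered. A pair $\{e,f\}$ is a *removable doubleton* if $G-e-f$ is matching covered but $G-e$ and $G-f$ are not. Removable edges and removable doubletons are the *removable classes*.

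A *brick* is a 3-connected graph $G$ that is *bicritical*, meaning that $G-u-v$ has a perfect matching for all distinct vertices $u,v$. A brick is *wheel-like with hub $h$* if every removable class has an edge incident with $h$.

### Previous results

Lucchesi and Murty [11, Unsolved Problem 10] asked for a characterization of wheel-like bricks. Lu and Xue [10] proved that the planar ones are odd wheels, with all parallel edges incident with the hub. Without planarity, the best result we know is a necessary condition due to He, Lu and Xue [6]: every wheel-like brick belongs to a recursively defined family of graphs obtained by splicing odd wheels.

Lucchesi and Murty [11] also conjectured that, for some $c>0$, every sufficiently large brick has at least $cn$ removable edges (see also [10, Section 1]). Carvalho, Lucchesi and Murty [1] proved that a brick of maximum degree $\Delta$ has at least $\Delta$ removable classes. It also has at least $\Delta-2$ removable edges, unless it is $K_4$ or the triangular prism. To our knowledge, linear bounds were known only for special classes. Apart from small exceptions, these include:

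- $n/2$ for solid bricks [3];
- $n/8$ for cubic bricks [9];
- $5n/8$ for claw-free bricks [12];
- $(n-6)/2$ for near-bipartite bricks [13].

### New results

A graph $F$ is *factor-critical* if $F-v$ has a perfect matching for every vertex $v$. It is *minimally factor-critical* if, in addition, $F-e$ is not factor-critical for any edge $e$.

**Theorem A.** *Let $G$ be a graph with at least four vertices, and let $h\in V(G)$. Then $G$ is a wheel-like brick with hub $h$ if and only if*

1. *$G-h$ is 2-connected and minimally factor-critical, and*
2. *$h$ is adjacent to every vertex that has degree two in $G-h$.*

The theorem does not assume that $G$ is a brick. In Section 3 we deduce from it the theorem of Lu and Xue, a construction of all wheel-like bricks, and a sharp bound on their size.

**Theorem B.** *Every brick has at least*
$$\max\{\,m-\tfrac32n+3,\ n/3000\,\}$$
*removable classes. Every brick with $n\ge8$ has at least $n/3000$ removable edges.*

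This proves the conjecture of Lucchesi and Murty. We have not optimized the constant.

## 2. Standard tools

For $X\subseteq V(G)$, let $\overline X=V(G)\setminus X$, and let $\partial X$ be the set of edges between $X$ and $\overline X$. The graph $G/X$ is obtained by contracting $X$ to one vertex, deleting loops and keeping parallel edges.

We use the dependence relation of [1]. In a matching covered graph, an edge $g$ *forces* an edge $e$ if every perfect matching containing $g$ contains $e$. Mutual forcing is an equivalence relation. An equivalence class is *minimal* if none of its edges is forced by an edge outside it. Let $\rho(G)$ be the number of minimal classes.

Every edge is forced by the edges of some minimal class. No edge forces two distinct edges with a common end. Hence $\rho(G)\ge\Delta(G)$.

We use the following known results.

**(T1)** [1, 11] The removable classes of a brick are exactly its minimal classes.

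**(T2)** (Lovász; see [8, Section 5.5].) An *ear* of a subgraph $K$ consists of edges outside $K$. It is either a path of odd length meeting $K$ exactly in its ends, or an odd cycle meeting $K$ in one vertex. A subgraph $K$ of $F$ is *nice* if $F-V(K)$ has a perfect matching.

Adding an ear preserves factor-criticality. A factor-critical graph can be built from any nice factor-critical subgraph by adding ears. A 2-connected factor-critical graph can be built from an odd cycle by adding ears that are paths.

**(T3)** (Gallai–Edmonds; see [8, Section 3.2].) Suppose that
$$D=\{v:H-v\text{ has a perfect matching}\}$$
is nonempty. Let $A$ be the set of vertices outside $D$ with a neighbour in $D$, and let $C=V(H)\setminus(A\cup D)$. Then $H[C]$ has a perfect matching, and $H[D]$ has $|A|+1$ components, all factor-critical. For $v\in D$, every perfect matching of $H-v$ matches $A$ into the $|A|$ components not containing $v$, one vertex into each.

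**(T4)** (Tutte's theorem and maximal barriers; see [11, Theorem 3.2].) If $G$ has a perfect matching but is not bicritical, there is a vertex set $B$ with $|B|\ge2$ such that $G-B$ has exactly $|B|$ components, all factor-critical.

**(T5)** (Edmonds [4].) Let $\mathcal P(G)$ be the convex hull of the incidence vectors of the perfect matchings of $G$. It consists of the vectors $x\ge0$ with $x(\partial v)=1$ for every vertex $v$ and $x(\partial X)\ge1$ for every vertex set $X$ of odd size.

**(T6)** A brick with a removable doubleton is near-bipartite [7], and a near-bipartite brick has at least $(n-6)/2$ removable edges [13].

## 3. Wheel-like bricks

In this section, a *minimal graph* means a minimally factor-critical graph. Minimal graphs are simple. A factor-critical graph with more than one vertex has minimum degree at least two.

**Lemma 3.1.** *Let $F$ be a minimal graph and $K$ a nice factor-critical subgraph.*

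*(a) Both $K$ and $F/V(K)$ are minimal.*

*(b) If $V(K)\ne V(F)$, then at least two vertices outside $K$ have degree two in $F$.*

*(c) We have $|E(F)|\le\frac32(|V(F)|-1)$. If $|V(F)|>1$, then $F$ has at least three vertices of degree two.*

*Proof.* Build $F$ from $K$ by ears. No ear is a single edge, since such an ear could be omitted. The new vertices of the last ear give (b).

If $K-e$ were factor-critical, the same ears would show that $F-e$ is factor-critical. So $K$ is minimal. The ears also show that $F/V(K)$ is factor-critical. If $F/V(K)-e$ were factor-critical, extending its matchings inside $K$ would show that $F-e$ is factor-critical. This proves (a).

For (c), take $K$ to be a single vertex. An ear with $2j\ge2$ new vertices has $2j+1\le3j$ edges, which gives the inequality. By (b), some vertex $v$ has degree two. Applying (b) with $K=\{v\}$ gives two more. ∎

**Lemma 3.2.** *For every edge $e$ of a minimal graph $F$, there is a vertex $v$ of degree two such that every perfect matching of $F-v$ contains $e$.*

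*Proof.* Apply (T3) to $F-e$. Both ends of $e$ lie in $D$. We must find a vertex of $A\cup C$ that has degree two in $F$. Suppose there is none.

Let $a\in A$. A perfect matching of $F-a$ has an edge leaving each of the $|A|+1$ odd components of $(F-e)[D]$. Hence $e$ joins two of these components, and the matching uses $e$ and matches all of $A\setminus\{a\}$ into $D$.

Together with (T3), this shows that $F[A\cup D]$, with the edges inside $A$ deleted, is a nice factor-critical subgraph of $F$. By Lemma 3.1(b), $C=\emptyset$. By minimality, $A$ is independent. Also $A\neq\emptyset$, since $F-e$ is not factor-critical.

Contract the components of $(F-e)[D]$ one at a time in $F$. By the last assertion of (T3), each is nice when its turn comes. By Lemma 3.1(a), the result is a minimal graph on $2|A|+1$ vertices. It contains $e$ and at least $3|A|$ edges incident with $A$. This contradicts Lemma 3.1(c). ∎

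### Proof of Theorem A

Put $F=G-h$, and call the edges at $h$ *spokes*.

Suppose that $G$ is a wheel-like brick with hub $h$. Since $G$ is 3-connected and bicritical, $F$ is 2-connected and factor-critical, and condition 2 holds. By (T1), every minimal class contains a spoke. So each edge $e$ of $F$ is forced by a spoke $hv$. Then $F-e-v$ has no perfect matching. Thus $F$ is minimal.

Conversely, assume conditions 1 and 2. Every spoke lies in a perfect matching, because $F$ is factor-critical. By Lemma 3.2 and condition 2,
$$\text{every edge of $F$ is forced by a spoke.}\tag{1}$$
Therefore $G$ is matching covered, and every minimal class contains a spoke. By (T1), it remains to show that $G$ is a brick.

*The graph $G$ is bicritical.* Otherwise take $B$ as in (T4). We have $h\notin B$, since $G-h-b$ has a perfect matching for every $b\ne h$. Let $K_0,\dots,K_\ell$ be the components of $G-B$, where $h\in K_0$ and $\ell\ge1$.

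Every perfect matching has exactly one edge leaving each $K_i$. Fix a perfect matching, let $e_i$ be its edge leaving $K_i$, and let $b_i$ be the end of $e_i$ in $B$.

We can number $K_1,\dots,K_\ell$ greedily so that each $K_i$ with $i\ge1$ has an edge $f_i$ to $\{b_0,\dots,b_{i-1}\}$. Indeed, if the process stopped with $j\ge1$ components left, these would have only $j$ neighbours. Deleting one of these neighbours from $F$ would leave no perfect matching.

Regard $K_1,\dots,K_\ell$ as single vertices. The edges $e_i,f_i$ with $i\ge1$ then form a tree on $B\cup\{K_1,\dots,K_\ell\}$ in which every $K_i$ has degree two.

Now take any perfect matching of $G$ and keep only its edges meeting $K_0$. These include its spoke, and they cover exactly one vertex $b$ of $B$. Root the tree at $b$ and match each $K_i$, $i\ge1$, to its unique child. Complete this to a perfect matching of $G$ using any prescribed factor-critical spanning subgraph of each $K_i$.

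By (1), it follows that $K_1$ is minimal and that $e_1,f_1$ are the only edges leaving $K_1$. Either $K_1$ is a single vertex, or it has three vertices of degree two by Lemma 3.1(c). In both cases, some vertex of $K_1$ has degree two in $F$. This vertex is not adjacent to $h$, contrary to condition 2.

*The graph $G$ is 3-connected.* Suppose that $G-u-v$ is disconnected. Since $F$ is 2-connected, $h\notin\{u,v\}$. Let $Y$ be the vertex set of a component of $G-u-v$ that does not contain $h$.

By bicriticality, $G[Y]$ has a perfect matching. For $w\in Y$, parity shows that a perfect matching of $G-v-w$ restricts to one of $G[Y\cup\{u\}]-w$. Thus $F[Y\cup\{u\}]$ is factor-critical. By symmetry so is $F[Y\cup\{v\}]$, and hence $v$ has at least two edges to $Y$.

By parity, a perfect matching of $F-u$ has no edge leaving $Y$. So $F[Y\cup\{u\}]$ is nice. But $F/(Y\cup\{u\})$ has parallel edges at $v$, contrary to Lemma 3.1(a). ∎

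### Consequences

**Corollary 3.3.** *The wheel-like bricks are exactly the graphs obtained as follows. Take a 2-connected factor-critical graph $F_0$ on at least three vertices. Replace every edge $e$ for which $F_0-e$ is factor-critical by a path of length three. Join a new vertex to all vertices of degree two and to any set of other vertices, allowing parallel edges.*

*Proof.* A graph is factor-critical if and only if the graph obtained by replacing one edge by a path of length three is factor-critical. So the subdivided graph is factor-critical, and it loses this property when an unreplaced edge is deleted. The same holds for the new edges, since each has an end of degree two. Theorem A now applies. Conversely, every wheel-like brick arises with $F_0=G-h$. ∎

Starting from complete graphs of odd order, we see that every simple graph has a subdivision inside some wheel-like brick.

**Corollary 3.4.** *Let $G$ be a wheel-like brick with hub $h$.*

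*(a) (Lu–Xue [10].) If $G$ is planar, then it is an odd wheel, and all parallel edges are incident with $h$.*

*(b) If $G$ is simple and $n\ge6$, then $m\le\frac52n-5$. This is sharp for every even $n\ge6$.*

*Proof.* By (T2), take $F_0\subset\dots\subset F_r=G-h$, where $F_0$ is an odd cycle and each step adds a path as an ear. Each $F_i$ is 2-connected and minimal, and each ear has length at least three. In particular, $F_1$, if it exists, is not an odd cycle with a chord.

(a) Embed $G$ in the plane. We claim that all vertices of degree two in $F_i$ lie on the cycle bounding the face of $F_i$ that contains $h$. This holds for $i=r$ by Theorem A. If it holds for some $i\ge1$, then the last ear of $F_i$, including its ends, lies on that cycle. So it holds for $i-1$.

If $r\ge1$, the claim makes $F_1$ an odd cycle with a chord. Hence $r=0$, and (a) follows.

(b) The cycle $F_0$ is not a triangle, since otherwise $F_1$ would be an odd cycle with a chord. Hence $|E(G-h)|\le5+\frac32(n-6)$. There are at most $n-1$ spokes, which gives the bound.

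For equality, join two vertices by one path of length two and $(n-4)/2$ paths of length three, and add a hub adjacent to every vertex. ∎

## 4. Minimal classes and separating sets

Let $G$ be matching covered. A vertex set $X$ of odd size is *separating* if both $G/X$ and $G/\overline X$ are matching covered. It is *nontrivial* if $3\le|X|\le n-3$. Trivial sets are allowed unless we say otherwise.

If $X$ is separating, perfect matchings of the two contractions that use the same edge of $\partial X$ combine to a perfect matching of $G$. In particular, every perfect matching of either contraction extends to $G$.

Call $x\in\mathcal P(G)$ *positive* if all its coordinates are positive. Call an odd set $X$ *$x$-tight* if $x(\partial X)=1$. We need two standard observations (compare [2]).

**(S1)** *If $x$ is positive and $X$ is $x$-tight, then $X$ is separating, and $x$ restricts to a positive point of the polytope of each contraction.*

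Indeed, every matching in a convex combination giving $x$ has exactly one edge in $\partial X$. Consequently, disjoint $x$-tight sets can be contracted in any order, and each is separating when its turn comes.

**(S2)** *Suppose we contract a separating set of $G$, then a separating set of the result, and so on. Then there is a positive $x\in\mathcal P(G)$ for which the preimages in $G$ of all these sets are $x$-tight. In particular, these preimages are separating in $G$.*

To see this, we show by induction that every edge lies in a perfect matching that meets each of the cuts once. Let $X$ be the first set. For an edge of $G/X$, extend a suitable matching of $G/X$. For an edge inside $X$, take a perfect matching of $G/\overline X$ containing it, and combine it with a suitable matching of $G/X$ through the same edge of $\partial X$. The average of these matchings is the required $x$.

**Lemma 4.1.** *If $X$ is separating, then*
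$$\rho(G)\ge\rho(G/X)+\rho(G/\overline X)-|\partial X|.$$

*Proof.* Let $G_1,G_2$ be the two contractions, and put $C=\partial X$. Let $I_j$ contain one edge from each minimal class of $G_j$, chosen in $C$ whenever the class meets $C$. Put
$$I=(I_1\setminus C)\cup(I_2\setminus C)\cup(I_1\cap I_2).$$
Then $|I|\ge|I_1|+|I_2|-|C|$. Every edge is forced by a minimal class, so it suffices to show that no edge $g$ of $G$ forces two members of $I$.

By symmetry, assume $g\in E(G_1)$. If $g$ forces an edge of $I_1$ in $G$, then it does so in $G_1$, and so it belongs to that edge's minimal class in $G_1$. Hence $g$ forces at most one member of $I_1$.

Suppose that $g$ forces some $e\in I_2\setminus C$. Take a perfect matching of $G_1$ containing $g$, and let $c$ be its edge in $C$. This matching combines with every perfect matching of $G_2$ containing $c$. Thus $c$ forces $e$ in $G_2$, and so $c$ belongs to the minimal class of $e$. This contradicts the choice of $I_2$. ∎

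**Lemma 4.2.** *If $G$ has no nontrivial separating set, then $\rho(G)\ge m-n+1$. If $G$ is also bipartite, then $\rho(G)\ge m-n+2$.*

*Proof.* Let $L$ be the space of vectors $y\in\mathbb R^{E(G)}$ with $y(\partial v)=0$ for every vertex $v$. Its dimension is at least $m-n$, and at least $m-n+1$ if $G$ is bipartite. We show that $\dim L\le\rho-1$, where $\rho=\rho(G)$.

Suppose not, and let $g_1,\dots,g_\rho$ represent the minimal classes. Some nonzero $y\in L$ vanishes on $g_2,\dots,g_\rho$ and has $y(g_1)\ge0$. Take a positive $x_0\in\mathcal P(G)$. Let $x=x_0+\lambda y$, where $\lambda\ge0$ is largest subject to $x\in\mathcal P(G)$.

Every edge $e$ is forced by some $g_i$, so $x(e)\ge x(g_i)>0$. By (T5) and the maximality of $\lambda$, some $x$-tight set $X$ has $y(\partial X)<0$. This set is nontrivial because $y\in L$, and it is separating by (S1). This is a contradiction. ∎

Define the integer
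$$\eta(G)=\rho(G)-m+\tfrac32n-3 .$$
For separating $X$, Lemma 4.1 and the inequality $\rho(G/\overline X)\ge|\partial X|$ give
$$\eta(G)\ge\eta(G/X)+\eta(G/\overline X),\qquad \rho(G)\ge\rho(G/X).\tag{2}$$
If $G$ has no nontrivial separating set, Lemma 4.2 gives
$$\eta(G)\ge \tfrac n2-2,\qquad\text{and}\qquad \eta(G)\ge\tfrac n2-1\ \text{ if $G$ is bipartite.}\tag{3}$$
Induction on $n$, using (2) and (3), proves the following.

**Proposition 4.3.** *Every matching covered graph satisfies $\eta(G)\ge0$, that is, $\rho(G)\ge m-\frac32n+3$.*

In particular, contracting a separating set increases neither $\eta$ nor $\rho$.

Proposition 4.3 gives a linear bound for bricks that are not nearly cubic. To handle the others, we look for many contractions that each decrease $\eta$.

## 5. Two configurations with $\eta\ge1$

The first lemma is related to the study in [5] of cubic graphs with edges that lie in exactly one perfect matching. We give a direct proof.

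**Lemma 5.1.** *Let $H$ be a cubic graph obtained from $K_4$ by repeatedly replacing a vertex by a triangle. If $|V(H)|>16$, then $\eta(H)\ge1$.*

*Proof.* Record the construction by a tree whose leaves are the vertices of $H$. Start with a star with four leaves. When a vertex $v$ is replaced by a triangle, attach three new leaves to $v$. Call the non-leaf vertices of the tree *nodes*. If there are $N$ nodes, then $|V(H)|=2N+2$.

Each node partitions $V(H)$ into four *branches*. A branch is *big* if it has more than one vertex. The following two facts hold by induction.

- At each node, any two branches are joined by exactly one edge.
- The graph $H$ has a proper 3-edge-colouring in which, at each node, these six edges are coloured as in a proper 3-edge-colouring of $K_4$.

Let $M_1,M_2,M_3$ be the colour classes. They are perfect matchings, so $H$ is matching covered, and an edge can force only edges of its own colour.

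Suppose that $\eta(H)=0$, so that $\rho(H)=3$. Then each $M_i$ contains exactly one minimal class. Choose an edge $g_i$ in that class. It forces all of $M_i$, so $M_i$ is the only perfect matching containing $g_i$.

*Claim. Let $A,B$ be distinct branches at a node, with $A$ big. If the edge between them has colour $i$, then $g_i$ has no end in $B$.*

Let $B_1,B_2,B_3$ be the branches at this node other than $A$. The adjacent node in the direction of $A$ splits $A$ into three branches $A_1,A_2,A_3$. Number these sets so that the edge of colour $j$ in $\partial A$ joins $A_j$ to $B_j$. Then $B=B_i$.

No edge of $M_j$ leaves $A_j\cup B_j$. Using $M_j$ on $A_j\cup B_j$ for $j=1,2,3$ therefore gives a perfect matching. It has edges of all three colours, so it does not contain $g_i$. This proves the claim.

We apply the claim at each node, recalling that opposite edges of $K_4$ have the same colour.

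- No node has four big branches, since $g_1$ would then have no end in any branch.
- If a node has exactly three big branches, then $g_1,g_2,g_3$ lie inside three different branches. At most one node of a tree has this property.
- If a node has exactly two big branches, then some $g_i$ joins its two singleton branches. There are at most three such nodes.

Thus the subtree formed by the nodes has no vertex of degree four, at most one of degree three, and at most three of degree two. It therefore has at most three leaves. Hence $N\le7$ and $|V(H)|\le16$, a contradiction. ∎

Let $s$ be a vertex of degree at least three. Let $P_1,\dots,P_p$ be disjoint edges not incident with $s$, and put
$$X_i=\{s\}\cup V(P_1)\cup\dots\cup V(P_i).$$
We call $P_1,\dots,P_p$ a *rung sequence at $s$* if each end of each *rung* $P_i$ has degree three, with one *back edge* to $X_{i-1}$ and one *forward edge* to $\overline{X_i}$.

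Order the rungs by the transitive closure of the following relation: $P_i<P_j$ if $i<j$ and an edge joins $P_i$ to $P_j$. The *down-set* of $P$ is $\{Q:Q\le P\}$. A rung $Q$ *covers* $P$ if $P<Q$ and no rung lies strictly between them. Each rung covers at most two others.

For a downward closed set $I$ of rungs, let $X_I$ consist of $s$ and the ends of the rungs in $I$. In its original order, $I$ is again a rung sequence.

**Lemma 5.2.** *Given a rung sequence, let $H$ be obtained by contracting $\overline{X_p}$ to a vertex $t$. Then $H$ is matching covered. If some down-set has at least eight rungs, then $\eta(H)\ge1$.*

*Proof.* Let $k$ be the degree of $s$. At each rung, pair the back edge at either end with the forward edge at the other end. This splits the non-rung edges of $H$ into $k$ sequences, called *tracks*. Each track starts at $s$, visits rungs in increasing order, and ends at $t$. Each rung is visited by exactly two tracks.

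A track $\pi$, together with the rungs it does not visit, forms a perfect matching $M_\pi$. Every rung lies in $k-2\ge1$ of these matchings, so $H$ is matching covered. It has $2p+2$ vertices and $3p+k$ edges. Hence $\eta(H)=\rho(H)-k$.

Assume now that some down-set has at least eight rungs. If $k=3$, then $H$ is cubic, and contracting $X_1,\dots,X_{p-1}$ in turn reduces it to $K_4$ by triangle contractions. Since $p\ge8$, Lemma 5.1 applies.

So let $k\ge4$, and suppose that $\rho(H)=k$. For each track $\pi$, choose an edge $g_\pi$ that lies in a minimal class and forces the first edge of $\pi$. These $k$ classes are distinct. Therefore every edge is forced by some $g_\pi$.

The edge $g_\pi$ lies in no $M_\sigma$ with $\sigma\ne\pi$. Each rung lies in at least two of these $k$ matchings, so $g_\pi$ is an edge of $\pi$. For $\sigma\ne\pi$, the matching $M_\sigma$ shows that $g_\sigma$ forces no edge of $\pi$. Hence
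$$g_\pi\text{ forces every edge of }\pi.\tag{4}$$

Suppose that $Q$ covers $P$. If two edges join these rungs, then together with $P$ and $Q$ they form a 4-cycle, and the same two tracks visit both rungs. Some $g_\pi$ forces $P$. Then $M_\pi$ contains both $P$ and $Q$. Switching along the 4-cycle removes $P$ and keeps $g_\pi$, a contradiction.

So exactly one edge $e$ joins $P$ to $Q$. Write $P=ab$, $Q=a'b'$ and $e=aa'$. Let $\sigma$ be the track containing $e$, and let $\pi$ and $\pi'$ be the other tracks at $P$ and $Q$, respectively. We claim that
$$g_\sigma\ne e,\qquad g_\pi\text{ comes before $P$ on $\pi$},\qquad g_{\pi'}\text{ comes after $Q$ on $\pi'$}.\tag{5}$$

Let $J$ be the down-set of $Q$, and put $I=J\setminus\{P,Q\}$. Since $Q$ covers $P$, the set $I$ is downward closed. Every track has exactly one edge in $\partial X_I$ and exactly one in $\partial X_J$. The edge of $\pi'$ in $\partial X_I$ is the back edge at $b'$. The edge of $\pi$ in $\partial X_J$ is the forward edge at $b$.

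Take the edges of $M_{\pi'}$ meeting $X_I$, the edge $e$, and the edges of $M_\pi$ meeting $\overline{X_J}$. These form a perfect matching. It omits the back edge at $b$, the back edge at $a$ and the forward edge at $a'$, which lie on $\sigma$, $\pi$ and $\pi'$, respectively. By (4), it contains none of $g_\sigma,g_\pi,g_{\pi'}$. But it contains $e$, all of $\pi$ after $P$, and all of $\pi'$ before $Q$. This proves (5).

Some down-set has more than $1+2+4$ rungs. So there are rungs $Q_1<Q_2<Q_3<Q_4$, each covering the preceding one. Let $e$ be the edge joining $Q_2$ to $Q_3$, and let $\sigma$ be its track.

By (5) for $Q_1,Q_2$, one of the tracks at $Q_2$ has its chosen edge after $Q_2$. By (5) for $Q_2,Q_3$, that track must be $\sigma$. Symmetrically, using $Q_3,Q_4$, the edge $g_\sigma$ comes before $Q_3$. Thus $g_\sigma=e$, contrary to (5). ∎

## 6. The linear bound

A *separating triangle* is a separating set of three pairwise adjacent vertices. A nonbipartite matching covered graph on four vertices has underlying simple graph $K_4$. Hence each vertex of a separating triangle has an edge leaving the triangle.

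**Proposition 6.1.** *Let $G$ be matching covered. Suppose that $W\subseteq V(G)$ contains every vertex of degree other than three and meets every separating triangle. Then*
$$n\le2+144\,\eta(G)+28\,\rho(G)+86\,|W|.$$

*Proof.* We use induction on $n$. The case $n=2$ is trivial. Call the vertices of $W$ *marked*.

If $X$ is separating, then $G/X$, with the contraction vertex marked, again satisfies the hypotheses, by (S2). By Lemma 4.1 and (2), the induction step is complete if we find a separating set $X$ with $|X|\ge3$ such that $H=G/\overline X$ satisfies
$$|X|-1\le144\,\eta(H)+28\big(\rho(H)-|\partial X|\big)+86\big(|X\cap W|-1\big).\tag{6}$$
The first two terms on the right are always nonnegative.

**An auxiliary contraction.** Starting from $G$, repeatedly contract a separating triangle that has exactly one marked vertex $s$. The new vertex is marked and is again called $s$. Let $G'$ be the graph reached when no such triangle remains. We regard $V(G')$ as a subset of $V(G)$.

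The two unmarked vertices in each contracted triangle are vertices of degree three in $G$. Each has one edge to the other, one edge to the current vertex $s$, and one edge leaving the triangle. So the pairs absorbed into $s$, if there are any, form a rung sequence at $s$ in $G$. Each such sequence carries its own partial order.

If $G'$ has at least four vertices, choose an inclusion-minimal separating set $Z$ of $G'$ with $|Z|\ge3$. One exists because the complement of a vertex is separating. The graph $J=G'/\overline Z$ has no nontrivial separating set. Otherwise, that set or its complement would be a proper subset of $Z$, and it would be separating in $G'$ by (S2).

By (S2), choose a positive $x\in\mathcal P(G)$ for which the preimages of all contracted triangles are $x$-tight, as is the preimage $\widehat Z$ of $Z$ when $Z$ is defined. Comparing consecutive tight sets in a rung sequence gives
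$$\text{the two back edges and the two forward edges of a rung have equal total $x$-weight.}\tag{7}$$

Let $I$ be a downward closed set in one rung sequence. Add its rungs to $\{s\}$ in their original order. Each addition replaces two back edges in the cut by two forward edges. By (7), $X_I$ is $x$-tight, and hence separating.

**Case 1: some down-set has at least eight rungs.** Choose a minimal such down-set $I$. Its top rung covers at most two rungs, so $|I|\le1+7+7=15$. Take $X=X_I$. Then $|X|-1\le30$ and $|X\cap W|=1$. Lemma 5.2 gives $\eta(H)\ge1$, so (6) holds.

From now on, assume that every down-set has at most seven rungs.

**Case 2: $G'$ has two vertices.** Let $k=|E(G')|$. By (2), $k=\rho(G')\le\rho(G)$. The forward edges of a maximal rung are edges of $G'$, so there are at most $2k$ maximal rungs. Hence there are at most $14k$ rungs in total, and $n\le2+28\rho(G)$, as required.

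**Case 3: $G'$ has at least four vertices.** Put $z=|Z|$ and $q=|E(G'[Z])|$. Viewed in $G$, these $q$ edges are incident with at most $2q$ rungs. Let $\mathcal R$ be the union of the down-sets of those rungs. Let $X$ consist of $Z$ and the ends of the rungs in $\mathcal R$. Then
$$|X|\le z+28q.\tag{8}$$

We claim that $X$ is $x$-tight. It is obtained from $\widehat Z$ by deleting the ends of the rungs not in $\mathcal R$. Delete these rungs in the reverse of their contraction order. When a rung $P$ is deleted, its back edges lead into the remaining set.

Since $P\notin\mathcal R$, neither forward edge of $P$ is an edge of $G'[Z]$. So each leads outside $\widehat Z$ or to a rung above $P$. Such a rung is not in $\mathcal R$, and it has already been deleted. Thus both forward edges lead outside the remaining set. By (7), the weight of the cut is unchanged. This proves the claim, and so $X$ is separating.

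In $H=G/\overline X$, contract each marked vertex of $Z$ together with its rungs in $\mathcal R$. These sets are disjoint and $x$-tight. Call the resulting matching covered graph $J^*$.

The graphs $J$ and $J^*$ have the same $q$ edges inside $Z$. In either graph, a vertex of $Z$ is adjacent to the remaining vertex exactly when its edges inside $Z$ have total $x$-weight less than one. Hence $J$ and $J^*$ have the same underlying simple graph. In particular, $J^*$ has no nontrivial separating set.

The graph $J^*$ has $z+1$ vertices and $q+|\partial X|$ edges. By (2) and Lemma 4.2,
$$\rho(H)-|\partial X|\ge\rho(J^*)-|\partial X|\ge q-z.$$
Together with (8), this gives
$$|X|-1\le 29z-1+28\big(\rho(H)-|\partial X|\big).\tag{9}$$
Put $w=|Z\cap W|=|X\cap W|$.

Suppose first that $z=3$ and $J$ is nonbipartite. Then $Z$ is a separating triangle of $G'$. We have $w\ne0$ by the hypothesis on $W$ and (S2), and $w\ne1$ by the choice of $G'$. So $w\ge2$. As $29z-1=86$, inequality (9) implies (6).

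Otherwise, (2) and (3) give
$$\eta(H)\ge\eta(J^*)\ge\max\{1,(z-3)/2\}.$$
If $w\ge1$, then (9) implies (6), because
$$29z-1\le58\,\eta(H)+86\le144\,\eta(H).$$
If $w=0$, then $X=Z$, and (6) follows from
$$|X|-1\le2\,\eta(H)+2\le144\,\eta(H)-86.$$
This completes the induction. ∎

**Theorem 6.2.** *Every matching covered graph $G$ of minimum degree at least three satisfies $\rho(G)\ge n/3000$.*

*Proof.* Put $\xi=m-\frac32n$. Then $\xi\ge0$ and $\eta(G)+\xi=\rho(G)-3$. Mark the vertices of degree greater than three. There are at most $2\xi$ of them. Give every vertex weight one.

While there is a separating triangle with no marked vertex, contract it. The new vertex has degree three. Give it the sum of the three weights, and mark it if this sum exceeds 15.

Let $G_1$ be the final graph, and let $\tau$ be the number of vertices marked during this process. These $\tau$ vertices have weight at most 45, and all other vertices have weight at most 15. Therefore
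$$n\le15\,|V(G_1)|+30\tau.$$

Let $X$ be the preimage of one of these $\tau$ vertices. Then $G/\overline X$ has more than 16 vertices and is obtained from $K_4$ by replacing vertices by triangles. By Lemma 5.1, $\eta(G/\overline X)\ge1$.

By (S2) and (S1), we can obtain $G_1$ by contracting the preimages of its vertices one at a time, each being separating when its turn comes. So (2) and Proposition 4.3 give
$$\eta(G)\ge\eta(G_1)+\tau,\qquad\rho(G)\ge\rho(G_1).$$

Apply Proposition 6.1 to $G_1$ and its at most $2\xi+\tau$ marked vertices. We obtain
$$
\begin{aligned}
n&\le30+15\big(144\,\eta(G_1)+28\,\rho(G)+172\,\xi+88\,\tau\big)\\
&\le30+15\big(28\,\rho(G)+172\,(\eta(G)+\xi)\big)\\
&=3000\,\rho(G)-7710 .
\end{aligned}
$$
This proves the theorem. ∎

**Proof of Theorem B.** By (T1), a brick $G$ has exactly $\rho(G)$ removable classes. The first assertion follows from Proposition 4.3 and Theorem 6.2.

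Let $n\ge8$. If $G$ has no removable doubleton, then it has $\rho(G)\ge n/3000$ removable edges. Otherwise, by (T6), it has at least $(n-6)/2\ge n/3000$ removable edges. ∎
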